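# Kostant's theorem for all infinitesimal Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikaradze proved an analogue of Kostant's theorem for the infinitesimal Cherednik algebras of $\mathfrak{gl}_n$. We determine exactly when this theorem holds for an infinitesimal Hecke algebra of an arbitrary reductive Lie algebra $\mathfrak g$ and an arbitrary faithful semisimple module. It holds if and only if $\mathfrak g$ acts trivially on the radical of the deformation parameter. To prove this we classify all these algebras.

## 1. Introduction

We work over $\mathbb C$. Let $V$ be a finite-dimensional vector space and let $\mathfrak g\subset\mathfrak{gl}(V)$ be a Lie subalgebra acting completely reducibly. Then $\mathfrak g$ is reductive, and its ideals also act completely reducibly. For an equivariant map $\kappa:\Lambda^2V\to U(\mathfrak g)$, put
$$H=H_\kappa=(TV\rtimes U(\mathfrak g))/([u,v]-\kappa(u,v)).$$
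Following Etingof, Gan and Ginzburg [EGG], call $H$ an *infinitesimal Hecke algebra* if it is a PBW deformation of $SV\rtimes U(\mathfrak g)$. Put
$$\operatorname{rad}\kappa=\{v\in V:\kappa(v,V)=0\}.$$

An *admissible filtration* of $H$ is defined by a decomposition of modules $V=\bigoplus_{d\ge1}V(d)$ such that $\kappa(V(d),V(d'))$ has PBW degree at most $(d+d'-2)/2$. We give $\mathfrak g$ degree $2$ and $V(d)$ degree $d$. Then $\operatorname{gr}H=S(\mathfrak g\oplus V)$ has a Poisson bracket of degree $-2$. Let $Z$ be the center of $H$, and set
$$B=\operatorname{gr}H/(\operatorname{gr}Z)_+\operatorname{gr}H.$$
By *Kostant's theorem* we mean the following statement.

> **(K)** $H$ is free over $Z$, the ring $B$ is a normal complete intersection domain, and the smooth locus of $\operatorname{Spec}B$ is symplectic.

### Previous results

Kostant [K] proved (K) for enveloping algebras of reductive Lie algebras. Tikaradze [Ti, Theorem 2.1] proved it for $(\mathfrak{gl}_n,\mathbb C^n\oplus\mathbb C^{n*})$. The pair $(\mathfrak{sp}_{2n},\mathbb C^{2n})$ was treated by Ding–Tsymbaliuk [DT] and Losev–Tsymbaliuk [LT].

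The strongest results I know are those of [LT] for these two pairs and of Tsymbaliuk [Ts] for $(\mathfrak{so}_n,\mathbb C^n)$. They identify the algebras with central reductions of finite $W$-algebras, so that (K) follows from Premet's work [P1]. Premet's presentation of the minimal nilpotent $W$-algebras [P2] supplies further examples.

These results concern particular pairs $(\mathfrak g,V)$. Tsymbaliuk notes in [Ts] that the general theory has not been developed, and I know of no later general classification.

### New results

**Theorem A.** *For any infinitesimal Hecke algebra $H_\kappa$, the following are equivalent.*

1. *$\mathfrak g$ acts trivially on $\operatorname{rad}\kappa$.*
2. *(K) holds for some admissible filtration.*
3. *For some admissible filtration, $B$ is a normal domain with symplectic smooth locus.*

*If these hold, then $Z$ is a polynomial algebra. Moreover, for the explicit filtration of §6, one has $\operatorname{gr}(H/\mathfrak mH)=B$ for every maximal ideal $\mathfrak m\subset Z$, and*
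$$\operatorname{Spec}B\cong\mathbb C^{2d}\times(\mathcal S_e\cap\mathcal N)$$
*as Poisson varieties. Here $\mathcal S_e$ is a Slodowy slice in a reductive Lie algebra with nilpotent cone $\mathcal N$.*

In particular, (K) holds for every $\kappa\ne0$ when $V$ is simple. It also holds for every $\kappa\neq0$ of Cherednik type, meaning that $V=W\oplus W^*$ with $W$ simple and $\kappa(W,W)=\kappa(W^*,W^*)=0$.

The case $\mathfrak g=\mathfrak{gl}(W)$ is Tikaradze's theorem. His filtration differs from ours only by doubling degrees and adding a multiple of the weight of $\mathrm{Id}\in\mathfrak{gl}(W)$, which does not change $B$.

To state the classification, write $\kappa=\sigma\circ p$, where $\sigma:S(\mathfrak g)\to U(\mathfrak g)$ is symmetrization. View $p(u,v)$ as a polynomial function of $\xi\in\mathfrak g^*\cong\mathfrak g$. A *block* is a triple $(\mathfrak g,V,p)$ of one of the following five types, where $m=\deg p$.

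- **(L)** $m=1$. Either $\mathfrak s=\mathfrak g\oplus V$ is a $\mathbb Z/2$-graded semisimple Lie algebra with $V$ simple, or $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$ is a graded simple Lie algebra with $\mathfrak g=\mathfrak s_0$ and $V=\mathfrak s_{-1}\oplus\mathfrak s_1$. Here $p(u,v)=[u,v]+\lambda([u,v])$ for a character $\lambda$ of $\mathfrak g$.

- **(GL)** $(\mathfrak{gl}_n,\mathbb C^n\oplus\mathbb C^{n*})$, with $n\geq 1$ and $m\ge2$. Here $p$ is a linear combination of the coefficients in $t$ of $\langle x,(1-t\xi)^{-1}y\rangle\det(1-t\xi)^{-1}$.

- **(SP)** $(\mathfrak{sp}_{2n},\mathbb C^{2n})$, with $n\geq1$ and $m\ge2$ even. Here $p$ is a linear combination of the coefficients of $\omega(u,(1-t^2\xi^2)^{-1}v)\det(1-t\xi)^{-1}$.

- **(SO)** $(\mathfrak{so}_n,\mathbb C^n)$, with $n\ge3$ and $m\ge3$ odd. Here $p$ is a linear combination of the coefficients of $\langle u,\xi(1+t^2\xi^2)^{-1}v\rangle\det(1+t^2\xi^2)^{-1/2}$.

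- **(M)** $m=2$. Take a simple Lie algebra $\mathfrak s$, not of type $A$ or $C$, and decompose it under a long root $\mathfrak{sl}_2$ as $\mathfrak{sl}_2\oplus\mathfrak g\oplus(\mathbb C^2\otimes V)$. Let $\omega$ be the invariant symplectic form on $V$, and let $(\,,)$ be the Killing form of $\mathfrak s$ divided by $-2(\dim V+4)$. Here
$$p(u,v)(\xi)=a\,\omega\big((\xi,\xi)u-\xi^2u,\,v\big)+b\,\omega(u,v),\qquad a\ne0.$$

**Theorem B.** *$H_\kappa$ is an infinitesimal Hecke algebra if and only if*
$$(\mathfrak g,V,p)=\bigoplus_{a=0}^r(\mathfrak g_a,V_a,p^{(a)}),$$
*where $p^{(0)}$ is an invariant scalar-valued skew form and the other summands are blocks. In this case $H_\kappa$ is the tensor product of the algebras of the summands.*

The individual blocks come from known algebras. What is new is the splitting for arbitrary $V$, the completeness of the list, and the resulting criterion in Theorem A.

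The link between Poisson brackets of this shape and curvature tensors is due to Chi, Merkulov and Schwachhöfer [CMS]. For simple symplectic $V$, [MS, Theorem C] already determines when a Poisson parameter of degree at least $2$ exists. We use this link and the classification of irreducible holonomy algebras.

## 2. Parameters and curvature

For $\mathfrak h\subset\mathfrak{gl}(V)$, let $K(\mathfrak h)$ be the space of maps $R:\Lambda^2V\to\mathfrak h$ satisfying the Bianchi identity
$$R(u,v)w+R(v,w)u+R(w,u)v=0.\tag{1}$$
Let $K^1(\mathfrak h)$ be the space of linear maps $V\to K(\mathfrak h)$, $w\mapsto T_w$, with $\sum_{\rm cyc}T_w(u,v)=0$. Put
$$\operatorname{Ric}(R)(u,v)=\operatorname{tr}(w\mapsto R(w,u)v).$$

For $f\in S(\mathfrak g)$ and $\xi\in\mathfrak g^*$, the differential $d_\xi f$ lies in $\mathfrak g$. For a subspace $\mathfrak a\subset\mathfrak g$, we have $f\in S(\mathfrak a)$ if and only if $d_\xi f\in\mathfrak a$ for all $\xi$. Given an equivariant map $p:\Lambda^2V\to S(\mathfrak g)$, set
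$$R_\xi(u,v)=d_\xi\,p(u,v).$$
Let $P(\mathfrak g,V)$ be the space of such $p$ with $R_\xi\in K(\mathfrak g)$ for all $\xi$. It is graded by polynomial degree.

**Lemma 1.** *$H_{\sigma\circ p}$ is an infinitesimal Hecke algebra if and only if $p\in P(\mathfrak g,V)$.*

*Proof.* By [EGG, Theorem 2.4 and §4], the PBW property is equivalent to the identity $\sum_{\rm cyc}[\kappa(u,v),w]=0$ in $V\otimes U(\mathfrak g)\subset TV\rtimes U(\mathfrak g)$.

Define a locally nilpotent operator $D$ on $V\otimes S(\mathfrak g)$ by $D(w\otimes f)(\xi)=(d_\xi f)w$. For $x\in\mathfrak g$, we have
$$x^kw=\sum_j\binom kj(x^j\cdot w)\,x^{k-j}$$
in $TV\rtimes U(\mathfrak g)$. Since powers span $S(\mathfrak g)$, this gives
$$[\sigma(f),w]=(1\otimes\sigma)(e^D-1)(w\otimes f).$$
The operator $(e^D-1)/D$ is invertible, so $\ker(e^D-1)=\ker D$. Apply this to $\sum_{\rm cyc}w\otimes p(u,v)$. ∎

For $\phi\in V^*$ and $w\in V$, let $\phi\cdot w\in\mathfrak h^*$ be the functional $x\mapsto\phi(xw)$. These functionals span $\mathfrak h^*$.

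**Lemma 2.** *Let $p\in P(\mathfrak h,V)$, and fix $\phi$ and $\xi$. Then $T_w=(\partial_{\phi\cdot w}R)_\xi$ defines an element of $K^1(\mathfrak h)$. In particular, $K^1(\mathfrak h)\neq0$ if $\deg p\ge2$.*

*Proof.* Each $T_w$ lies in $K(\mathfrak h)$, being a derivative of a $K(\mathfrak h)$-valued function. For $\eta\in\mathfrak h^*$,
$$\eta(T_w(u,v))=\partial_\eta\partial_{\phi\cdot w}\,p(u,v)=\partial_\eta\,\phi(R(u,v)w).$$
The cyclic sum vanishes by (1). If $\deg p\geq2$, then $R$ is not constant, so some such $T$ is nonzero. ∎

The next lemma is an algebraic version of Bochner's vanishing argument.

**Lemma 3.** *Let $\mathfrak h$ be semisimple, and let $p\in P(\mathfrak h,V)$ be homogeneous of degree $m\ge1$.*

*(a) If $\operatorname{Ric}(R_\xi)=0$ for all $\xi$, then $p=0$.*

*(b) Suppose that $\mathfrak h\subset\mathfrak{so}(V)$, $\dim V>2$ and $m\ge2$. If every $\operatorname{Ric}(R_\xi)$ is a multiple of the metric, then $p=0$.*

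*Proof.* (a) Identify $\mathfrak h^*$ with $\mathfrak h$ by the trace form of $V$. Choose an orthonormal basis $x_i$, so that $R(u,v)=\sum_i\partial_{x_i}p(u,v)\,x_i$. All functions below are evaluated at $\xi$.

Apply $\xi$ to (1) and take the trace in $w$. By Euler's formula,
$$m\,p(u,v)+\tau(u,v)-\tau(v,u)=0,\qquad\text{where }\ \tau(u,v)=\sum_i\partial_{x_i}p(\xi x_iv,u).$$
Invariance of the trace form and equivariance of $p$ give
$$\sum_i x_i\otimes[\xi,x_i]=\sum_i[x_i,\xi]\otimes x_i,\qquad \partial_{[x,\xi]}p(u,v)=-p(xu,v)-p(u,xv).$$
Writing $\xi x_i=x_i\xi+[\xi,x_i]$, we obtain
$$\tau(u,v)=\operatorname{Ric}(R_\xi)(u,\xi v)+\sum_i\big(p(u,x_i^2v)+p(x_iu,x_iv)\big).$$
Let $C=\sum x_i^2\in U(\mathfrak h)$ act on $\Lambda^2V$. Then
$$p\big((m+C)(u\wedge v)\big)=\operatorname{Ric}(R_\xi)(v,\xi u)-\operatorname{Ric}(R_\xi)(u,\xi v).$$
On each simple ideal, the trace form is a positive multiple of the Killing form. So $C$ has nonnegative eigenvalues and $m+C$ is invertible. This proves (a).

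(b) Write $\operatorname{Ric}(R_\xi)=s(\xi)\langle\,,\rangle$, and take $T$ as in Lemma 2. Contracting $\sum_{\rm cyc}T_w(u,v)=0$ twice, in an orthonormal basis $v_j$ of $V$, gives the usual identity
$$\sum_j\operatorname{Ric}(T_{v_j})(v_j,w)=\tfrac12\sum_j\operatorname{Ric}(T_w)(v_j,v_j).$$
Hence $(\dim V-2)\,\partial_{\phi\cdot w}s=0$ for all $\phi$ and $w$, so $s$ is constant. Since $s$ is homogeneous of degree $m-1>0$, it is zero. Now apply (a). ∎

## 3. Results quoted from holonomy theory

For $\mathfrak l\subset\mathfrak{gl}(W)$, the *prolongation* $\mathfrak l^{(1)}$ consists of the linear maps $\psi:W\to\mathfrak l$ with $\psi(u)u'=\psi(u')u$.

**(H1)** (Cartan; Kobayashi–Nagano [KN].) If $\mathfrak l$ is irreducible and $\mathfrak l^{(1)}\ne0$, then one of the following holds.

- $\mathfrak l$ is $\mathfrak{gl}(W)$ or $\mathfrak{sl}(W)$.
- $\dim W\geq4$ and $\mathfrak l$ is $\mathfrak{sp}(W)$ or $\mathbb C\oplus\mathfrak{sp}(W)$. These two algebras have the same prolongation.
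- $(\mathfrak l,W)=(\mathfrak s_0,\mathfrak s_{-1})$ for a graded simple Lie algebra $\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$, with $\mathfrak s_0\ne\mathfrak{gl}(W)$. Then $\mathfrak l^{(1)}=\{u\mapsto[y,u]:y\in\mathfrak s_1\}$.

In this list, $[\mathfrak l,\mathfrak l]$ has more than one simple factor only for $\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ acting on $\mathbb C^a\otimes\mathbb C^b$.

**(H2)** (Classification of Berger algebras: Merkulov–Schwachhöfer [MS]; see also [Sch] and [Br, §1.5].) Let $\mathfrak h\subset\mathfrak{gl}(V)$ be semisimple and irreducible. Suppose that $\mathfrak h$ is spanned by the values of elements of $K(\mathfrak h)$, and that $K^1(\mathfrak h)\ne0$. Then $(\mathfrak h,V)$ is one of the following.

1. $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.
2. $(G_2,\mathbb C^7)$, $(\mathfrak{so}_7,\mathbb C^8)$, or $(\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n},\mathbb C^2\otimes\mathbb C^{2n})$ with $n\ge2$.
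3. $\mathfrak{sl}_n$ on $\mathbb C^n$ or $S^2\mathbb C^n$ with $n\ge3$, or on $\Lambda^2\mathbb C^n$ with $n\ge5$; $(\mathfrak{sl}_a\oplus\mathfrak{sl}_b,\mathbb C^a\otimes\mathbb C^b)$ with $a\ge3$, $b\ge2$; $(\mathfrak{so}_{10},\mathbb C^{16})$; or $(E_6,\mathbb C^{27})$.
4. $(\mathfrak{sl}_2,S^3\mathbb C^2)$, $(\mathfrak{sp}_6,\Lambda^3_0\mathbb C^6)$, $(\mathfrak{sl}_6,\Lambda^3\mathbb C^6)$, $(\mathfrak{so}_{12},\mathbb C^{32})$, $(E_7,\mathbb C^{56})$, or $(\mathfrak{sl}_2\oplus\mathfrak{so}_n,\mathbb C^2\otimes\mathbb C^n)$ with $n\ge3$.

The pairs in item 4 are exactly those in (M).

**(H3)** (Berger, Bonan, Alekseevskii; see [Sa].) In item 2, the Ricci tensor of every element of $K(\mathfrak h)$ is a multiple of the invariant metric. This is usually stated for the compact real forms, and $K(\mathfrak h)$ commutes with complexification.

**(H4)** ([CS, Proposition 2.8 and Theorem 2.11].) In item 4, use the forms in (M) and define $u\circ v\in\mathfrak h$ by $(x,u\circ v)=\omega(xu,v)$. Then the formula
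$$R^x(u,v)=2\omega(u,v)x+u\circ xv-v\circ xu$$
defines an isomorphism of modules $\mathfrak h\to K(\mathfrak h)$, $x\mapsto R^x$.

## 4. Splitting into blocks

Let $p\in P(\mathfrak g,V)$, and write $p=p_0+p_+$, where $p_0$ is the constant term. Let $\mathfrak h$ be the span of all $R_\xi(u,v)$. It is an ideal of $\mathfrak g$, and $p$ takes values in $S(\mathfrak h)$.

Decompose $V=\bigoplus W_i$ into simple $\mathfrak h$-modules. Let $\mathfrak h_{ij}$ be the span of all $R_\xi(W_i,W_j)$. These are ideals of $\mathfrak h$, and their sum is $\mathfrak h$. Taking components in (1) gives
$$\mathfrak h_{ij}W_k=0\qquad(k\notin\{i,j\}),\tag{2}$$
$$R_\xi(u,w)u'=R_\xi(u',w)u\qquad(u,u'\in W_i,\ w\in W_j,\ i\ne j).\tag{3}$$
In (2) we allow $i=j$.

We will use the following standard fact: a nonzero finite-dimensional semisimple module whose weights lie in the root lattice has zero as a weight.

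**Proposition 4.** *Suppose that $i\neq j$ and $\mathfrak a=\mathfrak h_{ij}\ne0$. Put $W=W_i$ and $W'=W_j$, and let $q:W\otimes W'\to S(\mathfrak a)$ be the restriction of $p_+$. Then one of the following holds.*

- *$\mathfrak a=\mathfrak{gl}(W)$ and $W'\cong W^*$ as $\mathfrak a$-modules.*
- *$(W,\mathfrak a,W')\cong(\mathfrak s_{-1},\mathfrak s_0,\mathfrak s_1)$ for a graded simple Lie algebra $\mathfrak s$, and $q$ is its bracket.*

*Proof.* By (2), $\mathfrak a$ is faithful on $W\oplus W'$. We may therefore assume that its image $\bar{\mathfrak a}$ in $\mathfrak{gl}(W)$ is nonzero. It is an ideal in the image of $\mathfrak h$. By (3), it is spanned by values of elements of $\bar{\mathfrak a}^{(1)}$.

Apply (H1) to the image of $\mathfrak h$. It follows that $\bar{\mathfrak a}$ is one of
$$\mathfrak{gl}(W),\qquad\mathfrak{sl}(W),\qquad\mathfrak{sp}(W),\qquad\mathfrak s_0\neq\mathfrak{gl}(W).\tag{4}$$
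Here we used that the scalars have zero prolongation when $\dim W>1$. In the last case, $\bar{\mathfrak a}^{(1)}$ is a nonzero submodule of the simple module $\mathfrak s_1$, so $\bar{\mathfrak a}\supset[\mathfrak s_1,\mathfrak s_{-1}]=\mathfrak s_0$.

Thus $W$ is a simple $\mathfrak a$-module with no zero weight. But $W\otimes W'$ has a zero weight, since $q\ne0$. So $\mathfrak a$ acts nontrivially on $W'$, and the description (4) also applies to $W'$.

*Case 1: both images are of type $\mathfrak{gl}$, $\mathfrak{sl}$ or $\mathfrak{sp}$.* The weights of $W$ form a single Weyl group orbit, and so do those of $W'^*$. These orbits meet, so $W'\cong W^*$ and $\mathfrak a\cong\bar{\mathfrak a}$.

Suppose that $\mathfrak a$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. Extend $q$ by zero on $\Lambda^2W$ and $\Lambda^2W'$. By (3), the extension belongs to $P(\mathfrak a,W\oplus W')$. Its Ricci tensors vanish on $W\otimes W$ and $W'\otimes W'$. For $u\in W$ and $w\in W'$, (3) gives
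$$\operatorname{Ric}(w,u)=\operatorname{tr}_WR_\xi(u,w)=0,$$
and likewise $\operatorname{Ric}(u,w)=0$. Lemma 3(a), applied to each homogeneous component, gives $q=0$. This is a contradiction, so $\mathfrak a=\mathfrak{gl}(W)$.

*Case 2: one image, say that on $W$, is $\mathfrak s_0\ne\mathfrak{gl}(W)$.* Write $\mathfrak a=\mathfrak s_0\oplus\mathfrak k$, where $\mathfrak k$ is the kernel on $W=\mathfrak s_{-1}$. By (H1), the $\mathfrak s_0$-component of $R_\xi(u,w)$ is $[y_w(\xi),u]$ for a polynomial map $y_w:\mathfrak a^*\to\mathfrak s_1$.

Identify $\mathfrak s_0^*$ with $\mathfrak s_0$ by the Killing form of $\mathfrak s$. For $x\in\mathfrak s_0$ we then have
$$\partial_xq(u,w)=([x,y_w],u).$$
Symmetry of second derivatives gives $[x,\partial_{x'}y_w]=[x',\partial_xy_w]$ for $x,x'\in\mathfrak s_0$. Taking $x'$ to be the grading element $z$ gives $\partial_xy_w=[x,\partial_zy_w]$. Substituting back shows that $[\mathfrak s_0,\mathfrak s_0]$ kills $\partial_zy_w$. Since $\mathfrak s_1$ is simple of dimension greater than $1$, we get $\partial_zy_w=0$. Hence $\partial_xy_w=0$ for all $x\in\mathfrak s_0$.

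Consequently $\partial_zq(u,w)=(y_w,u)$ is a nonzero $\mathfrak s_0$-invariant pairing with values in $S(\mathfrak k)$. It follows that $W'\cong W^*\otimes Y$ for a faithful simple $\mathfrak k$-module $Y$. The center of $\mathfrak k$ acts on $W\otimes W'$ by scalars, which vanish because $q\neq0$. So $\mathfrak k$ is semisimple.

If $\mathfrak k\ne0$, the last sentence of (H1), applied to $W'$, forces $[\mathfrak s_0,\mathfrak s_0]=\mathfrak{sl}(W)$. This contradicts $\mathfrak s_0\ne\mathfrak{gl}(W)$. So $\mathfrak k=0$, each $y_w$ is constant, and $q(u,w)=[u,-y_w]$. The map $w\mapsto-y_w$ identifies $W'$ with $\mathfrak s_1$. ∎

In both cases of Proposition 4, $\mathfrak h_{ij}$ contains an element acting by $1$ on $W_i$, by $-1$ on $W_j$, and by $0$ on the other summands. This element is central in $\mathfrak h$. Equivariance therefore gives
$$p(W_i,W_k)=0\quad(k\ne j),\qquad p(W_j,W_k)=0\quad(k\ne i).$$
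Hence the distinct sets $\{i,j\}$ with $\mathfrak h_{ij}\ne0$, singletons included, are pairwise disjoint.

Number these sets $1,\dots,r$. For the $a$-th set, put $V_a=W_i+W_j$ and $\mathfrak g_a=\mathfrak h_{ij}$. Let $V_0$ be the sum of the remaining summands. By (2), $\mathfrak g_a$ acts only on $V_a$. Thus $\mathfrak h=\bigoplus_{a\ge1}\mathfrak g_a$ and $V_0=V^{\mathfrak h}$.

The simple summands of $V_1,\dots,V_r$ are nontrivial and pairwise nonisomorphic $\mathfrak h$-modules. An ideal of $\mathfrak g$ complementary to $\mathfrak h$ therefore acts on each of them by scalars. Equivariance of $p_+$ forces the scalar to be zero on a singleton, and the two scalars to be opposite on a pair. So every element of $\mathfrak g$ acts on $\bigoplus_{a\ge1}V_a$ as some element of $\mathfrak h$ does. Hence $\mathfrak g=\mathfrak g_0\oplus\mathfrak h$, where $\mathfrak g_0$ is the kernel of this action.

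Finally, let $a\ge1$ and $b\ne a$. Then $p_+(V_a,V_b)=0$ by construction. Also $p_0(V_a,V_b)=0$, because $\mathfrak g_aV_a=V_a$ and $\mathfrak g_aV_b=0$. We have therefore split $(\mathfrak g,V,p)$ as a direct sum with $p^{(0)}$ constant.

Consider a summand coming from a pair. If $\mathfrak g_a=\mathfrak{gl}(W)$, then [EGG, Theorem 4.2 and Example 4.7] shows that it has type (GL), or type (L) when the degree is $1$. Otherwise $p_+^{(a)}$ is the bracket of $\mathfrak s$. Every invariant skew form on $\mathfrak s_{-1}\oplus\mathfrak s_1$ is a multiple of $(z,[u,v])$, so this summand has type (L).

It remains to treat the singletons.

## 5. Simple blocks

Suppose now that $V$ is a simple $\mathfrak h$-module, that $p\in P(\mathfrak h,V)$ is not constant, and that the $R_\xi(u,v)$ span $\mathfrak h$. The center of $\mathfrak h$ acts on $V$ by scalars and trivially on the image of $p$. It is therefore zero, so $\mathfrak h$ is semisimple.

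Suppose that $\deg p=1$. Then $p_+$ makes $\mathfrak s=\mathfrak h\oplus V$ a $\mathbb Z/2$-graded Lie algebra with $[V,V]=\mathfrak h$. Its radical is graded and meets $\mathfrak h$ trivially. It cannot contain $V$, so it is zero. The Killing form makes $V$ an orthogonal module, whence $p_0=0$ by Schur's lemma. This is type (L).

Suppose that $\deg p\ge2$. By Lemma 2, $(\mathfrak h,V)$ occurs in (H2). We take its four items in turn.

**Item 1.** The parameters are classified in [EGG, Theorem 4.2] and [Ts, Theorem 1.4]. They are those of types (SP) and (SO).

**Item 2.** This is excluded by (H3) and Lemma 3(b), applied to the top component of $p$.

**Item 3.** The center of the simply connected group of $\mathfrak h$ acts trivially on $S(\mathfrak h)$. Since $p\neq0$, it must act on $V$ by $\pm1$. This leaves only $(\mathfrak{sl}_4,S^2\mathbb C^4)$.

In that case $\Lambda^2V$ is simple, with highest vector $e_1^2\wedge e_1e_2$. So $f=p(e_1^2,e_1e_2)$ is a nonzero highest vector in $S(\mathfrak{sl}_4)$, of $\mathfrak{gl}_4$-weight $(2,0,-1,-1)$.

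Let $F=\langle e_1,e_2\rangle$. By (1), $x=d_\xi f$ maps $V$ into $F\cdot\mathbb C^4$. Applying $x$ to the squares $y^2$ shows that $x\mathbb C^4\subset F$. Hence
$$f\in S(\mathfrak{sl}(F)\ltimes\mathfrak n),\qquad\text{where }\ \mathfrak n=\operatorname{Hom}(\mathbb C^4/F,F).$$
Let $x'$ be the $\mathfrak{sl}(F)$-component of $d_\xi f$. Since $f$ is $\mathfrak n$-invariant, $\xi(x'n)=0$ for all $n\in\mathfrak n$. This forces $x'=0$ whenever the $2\times2$ matrix $\xi|_{\mathfrak n}$ is invertible. So $f\in S(\mathfrak n)$, and its weight shows that $f\in S^2\mathfrak n$.

But the highest weights of $S^2\mathfrak n$ under $\mathfrak{gl}_2\oplus\mathfrak{gl}_2$ are $(2,0,0,-2)$ and $(1,1,-1,-1)$. This contradiction excludes item 3.

**Item 4.** Identify $\mathfrak h^*$ with $\mathfrak h$ by $(\,,)$. By (H4), $R_\xi=R^{A(\xi)}$ for an equivariant polynomial map $A:\mathfrak h\to\mathfrak h$. Put
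$$Q(x,y)=2(x,y)\,\mathrm{Id}-xy-yx\in\operatorname{End}V.$$
Pairing the formula in (H4) with $y\in\mathfrak h$ gives
$$\partial_yp(u,v)=\omega\big(Q(A(\xi),y)u,v\big).\tag{5}$$
By symmetry of second derivatives, each $d_\xi A$ lies in the submodule
$$\mathcal L=\{L\in\operatorname{End}\mathfrak h: Q(Lx,y)=Q(Ly,x)\text{ for all }x,y\}.$$

We claim that $\mathcal L=\mathbb C\,\mathrm{Id}$. By the zero weight fact of §4, it suffices to show that every $L\in\mathcal L$ of weight zero is scalar. Such an $L$ preserves the Cartan subalgebra $\mathfrak t$, and $Le_\alpha=l_\alpha e_\alpha$ for each root $\alpha$.

For $h\in\mathfrak t$, the defining equation says that $Lh-l_\alpha h$ anticommutes with $e_\alpha$ on $V$. If $\nu$ and $\nu+\alpha$ are weights of $V$, then $e_\alpha V_\nu\ne0$, so $(2\nu+\alpha)(Lh-l_\alpha h)=0$. Thus the transpose of $L|_{\mathfrak t}$ acts by $l_\alpha$ on
$$E_\alpha=\operatorname{span}\{2\nu+\alpha:\ \nu\text{ and }\nu+\alpha\text{ are weights of }V\}.$$

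For simple $\mathfrak h$, the following table covers all roots up to conjugacy.

| $\mathfrak h$ | $\alpha$ | contained in $E_\alpha$ | lower bound for $\dim E_\alpha$ |
|---|---|---|---|
| $\mathfrak{sl}_2$ | $\alpha$ | $\alpha$ | 1 |
| $\mathfrak{sp}_6$ | $2\epsilon_1$ | $\epsilon_2\pm\epsilon_3$ | 2 |
| $\mathfrak{sp}_6$ | $\epsilon_1-\epsilon_2$ | $\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2+2\epsilon_3$ | 2 |
| $\mathfrak{sl}_6$ | $\epsilon_1-\epsilon_2$ | $\epsilon_j-\epsilon_k$ for $j,k\ge3$ | 3 |
| $\mathfrak{so}_{12}$ | $\epsilon_1-\epsilon_2$ | $\epsilon_3,\dots,\epsilon_6$ | 4 |
| $E_7$ | any | $\alpha^\perp$ | 6 |

The last row uses $\mathbb C^{56}=(\mathbb C^2\otimes\mathbb C^{12})\oplus\mathbb C^{32}$ under $\mathfrak{sl}_2\oplus\mathfrak{so}_{12}$. In every row $\dim E_\alpha>\frac12\dim\mathfrak t$, so any two of the $E_\alpha$ meet nontrivially. Their sum is stable under the Weyl group, so it is $\mathfrak t^*$.

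For $\mathfrak{sl}_2\oplus\mathfrak{so}_n$, let $\pm\epsilon_0$ be the weights of $\mathbb C^2$. Then $E_{\pm2\epsilon_0}$ is the span of the weights of $\mathbb C^n$. For a root $\alpha$ of $\mathfrak{so}_n$, there are weights $\mu$ and $\mu+\alpha$ of $\mathbb C^n$ with $2\mu+\alpha\ne0$. Then $E_\alpha$ contains $\pm2\epsilon_0+2\mu+\alpha$. So it contains $\epsilon_0$ and meets $E_{\pm2\epsilon_0}$ nontrivially.

In all cases the $l_\alpha$ are equal and the $E_\alpha$ span $\mathfrak t^*$. Hence $L$ is scalar, which proves the claim.

Therefore $d_\xi A=l(\xi)\,\mathrm{Id}$. Symmetry of second derivatives gives $(\partial_xl)y=(\partial_yl)x$ for all $x,y$, so $l$ is constant. Equivariance gives $A(0)=0$. Integrating (5) and applying Schur's lemma to $p_0$ shows that $p$ has type (M).

Conversely, every block lies in $P(\mathfrak g,V)$. For (L) this is the Jacobi identity. For the three classical types it is part of the cited theorems, and for (M) it follows from (H4) and (5). The defining conditions of $P(\mathfrak g,V)$ hold for constant invariant forms and are preserved by direct sums. Lemma 1 now completes the proof of **Theorem B**. ∎

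## 6. Proof of Kostant's theorem

We prove (1)⇒(2) in Theorem A, together with the additional assertions. The implication (2)⇒(3) is immediate.

### The constant summand

Every block has zero radical. Indeed, its module is either simple, or the sum of two nonisomorphic simple modules that are paired nontrivially. So $N=\operatorname{rad}\kappa$ is the radical of $p^{(0)}$.

Write $V_0=N\oplus V'$ as a $\mathfrak g_0$-module. Let $\mathcal D$ be the Weyl algebra of the symplectic space $V'$. Let $\mu:\mathfrak g_0\to\mathcal D$ be the quadratic Lie homomorphism with $[\mu(x),v]=xv$ for $v\in V'$. Replacing $x$ by $x-\mu(x)$ gives
$$H_0\cong U(\mathfrak g_0\ltimes N)\otimes\mathcal D,\tag{6}$$
where $H_0$ is the algebra of the constant summand. The same substitution works for the corresponding Poisson algebras, and it preserves the origin.

We use the admissible filtration with
$$\deg V'=1,\qquad \deg N=2,\qquad \deg V_a=\deg p^{(a)}+1\quad(a\geq1).$$

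### Blocks and $W$-algebras

Let $U(\mathfrak s,e)$ be the finite $W$-algebra of a reductive Lie algebra $\mathfrak s$ and a nilpotent element $e$, with its Kazhdan filtration. We use the following results of Premet [P1, Theorems 4.6 and 5.4, §6] and Gan–Ginzburg [GG].

**(W)** There is an isomorphism of graded Poisson algebras $\operatorname{gr}U(\mathfrak s,e)=\mathbb C[\mathcal S_e]$. The restrictions to $\mathcal S_e$ of the basic invariants of $\mathfrak s$ are symbols of central elements. They form a regular sequence, and their zero scheme $\mathcal S_e\cap\mathcal N$ is reduced, irreducible and normal. Its smooth locus is its intersection with the regular orbit, and is symplectic.

**Lemma 5.** *The algebra of each block is isomorphic, as a filtered algebra, to some $U(\mathfrak s,e)/(z_1,\dots,z_k)$. Here the $z_j$ are central of positive degree, and their symbols are linearly independent modulo $\mathbb C[\mathcal S_e]_+^2$.*

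*Proof.* In type (L), the shift $x\mapsto x+\lambda(x)$ identifies the algebra with $U(\mathfrak s)$. Take $e=0$ and $k=0$.

In types (GL), (SP) and (SO), rescale $V$ to make the leading coefficient $1$. In type (GL), also remove the next coefficient by shifting the center of $\mathfrak{gl}_n$ [LT, §1.1]. Now replace the remaining coefficients by central variables $\zeta_j$. By [LT, Theorem 2.2] and [Ts, §5], the resulting filtered algebra is $U(\mathfrak s,e)$. Here $\mathfrak s$ is respectively $\mathfrak{sl}_{n+m}$, $\mathfrak{sp}_{2n+m}$ or $\mathfrak{so}_{n+m}$, and $e$ has Jordan type $(m,1,\dots,1)$. Its associated graded algebra is $S(\mathfrak g\oplus V)[\zeta_j]$. Take $z_j=\zeta_j-c_j$, where the $c_j$ are the given coefficients.

In type (M), let $e\in\mathfrak s$ be a long root vector. Then $U(\mathfrak s,e)$ has PBW generators $\mathfrak g$ in degree $2$, $V$ in degree $3$, and one generator in degree $4$. For the last we can take the Casimir element $C$, since its symbol has nonzero linear part on $\mathcal S_e$. By [P2, Theorem 1.1], the defining relations are those of $(TV\rtimes U(\mathfrak g))[C]$ together with
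$$[u,v]=\omega(u,v)\,C+\kappa'(u,v),$$
for a suitable scaling of $\omega$. Here $\kappa'$ takes values in $U_{\leq 2}(\mathfrak g)$. When $\omega(u,v)=0$, Premet's formula shows that its quadratic part is a nonzero multiple of $\xi\mapsto\omega(\xi u,\xi v)$. This does not vanish for all such $u,v$, because $\xi^2$ is not scalar on $V$ for generic $\xi\in\mathfrak t$.

By §5, the quotients by $C-c$ therefore have type (M). As $c$ varies, $a\ne0$ is fixed and $b$ takes every value. Rescaling $V$ gives every block of type (M). ∎

### Passing to central reductions

The next lemma is standard; compare the lemmas in [Ti]. A bar denotes the symbol of an element.

**Lemma 6.** *Let $U$ be a nonnegatively filtered algebra such that $\operatorname{gr}U$ is a polynomial algebra on generators of positive degree, with Poisson bracket of degree $-2$. Let $t_1,\dots,t_\ell$ be central elements of positive degree whose symbols form a regular sequence. Assume that $\operatorname{gr}U/(\bar t_1,\dots,\bar t_\ell)$ has Poisson center $\mathbb C$. Then:*

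*(a) $U$ is free over the polynomial algebra $\mathbb C[t_1,\dots,t_\ell]$. For $k\le\ell$ and any scalars $c_j$,*
$$\operatorname{gr}\big(U/(t_1-c_1,\dots,t_k-c_k)\big)=\operatorname{gr}U/(\bar t_1,\dots,\bar t_k).$$

*(b) $Z(U)=\mathbb C[t_1,\dots,t_\ell]$ and $\operatorname{gr}Z(U)=\mathbb C[\bar t_1,\dots,\bar t_\ell]$.*

*Proof.* By regularity, $\operatorname{gr}U$ has a homogeneous basis over $\mathbb C[\bar t_1,\dots,\bar t_\ell]$. Lift this basis to $U$. The products of the lifts with monomials in the $t_j-c_j$ form a basis of $U$ compatible with the filtration. This proves (a).

Put $A_j=\operatorname{gr}U/(\bar t_{j+1},\dots,\bar t_\ell)$. We show that its Poisson center is generated by $\bar t_1,\dots,\bar t_j$. For $j=0$ this is the assumption. By induction on $j$, a homogeneous Poisson central element of $A_j$ has the form
$$g(\bar t_1,\dots,\bar t_{j-1})+\bar t_jf.$$
Since $\bar t_j$ is a nonzerodivisor in $A_j$, the element $f$ is Poisson central, and it has smaller degree. Induction on degree proves the claim.

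Taking $j=\ell$, the symbol of any central element of $U$ is a polynomial in the $\bar t_i$. Induction on degree gives (b). ∎

Now assume that $\mathfrak g$ acts trivially on $N$. Then $\mathfrak g_0\ltimes N$ is reductive. A tensor product of finite $W$-algebras is the $W$-algebra of the direct sum. So Theorem B, (6) and Lemma 5 give a filtered isomorphism
$$H\cong U/(z_1,\dots,z_k),\qquad U=\mathcal D\otimes U(\mathfrak s,e),$$
with $\mathfrak s$ reductive. By (W), Lemma 6 applies to $U$, with the $t_i$ lifting the basic invariants.

The $\bar z_j$ lie in $\mathbb C[\bar t_1,\dots,\bar t_\ell]$. By Lemma 5, they are linearly independent modulo the square of its augmentation ideal. They therefore extend to a homogeneous system of free generators, and we may assume that $t_j=z_j$ for $j\le k$.

By Lemma 6(a), $\operatorname{gr}H=\operatorname{gr}U/(\bar t_1,\dots,\bar t_k)$. We can thus apply Lemma 6 again, to $H$ and the elements $t_{k+1},\dots,t_\ell$. It shows that $Z=\mathbb C[t_{k+1},\dots,t_\ell]$, that $H$ is free over $Z$, and that
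$$\operatorname{gr}(H/\mathfrak mH)=B=S(V')\otimes\mathbb C[\mathcal S_e\cap\mathcal N]$$
for every maximal ideal $\mathfrak m\subset Z$. The remaining parts of (K) follow from (W). ∎

## 7. The converse

We prove (3)⇒(1). For a polynomial Poisson algebra $A$, let $B(A)$ be its quotient by the ideal generated by all Poisson central elements that vanish at the origin. The Poisson center of a tensor product is the tensor product of the Poisson centers, so
$$B(A'\otimes A'')=B(A')\otimes B(A'').$$

Fix a filtration as in (3), and put $A=\operatorname{gr}H$. A Poisson central element of $A$ is constant on the connected symplectic smooth locus of $\operatorname{Spec}B$. Its image in the domain $B$ is therefore constant. Since $\operatorname{gr}Z$ is Poisson central, it follows that $B=B(A)$.

The bracket of $A$ on $V$ is given by some $\bar p\in P(\mathfrak g,V)$. Its radical $\bar N$ contains $\operatorname{gr}(\operatorname{rad}\kappa)$, which is isomorphic to $\operatorname{rad}\kappa$ as a $\mathfrak g$-module.

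Suppose that (1) fails. Then $M=\mathfrak g\bar N\ne0$. Apply Theorem B and the Poisson version of (6) to $\bar p$. Then split off the invariants in $\bar N$ and the kernel of $\mathfrak g_0$ on $M$. We obtain an origin-preserving Poisson isomorphism
$$A\cong S(\mathfrak q)\otimes A',\qquad\mathfrak q=\mathfrak l\ltimes M,$$
where $\mathfrak l$ acts faithfully on $M$ and $M^{\mathfrak l}=0$.

The scheme $X=\operatorname{Spec}B(S(\mathfrak q))$ is a direct factor of $\operatorname{Spec}B$. So it is a normal variety, and its smooth locus carries a symplectic form $\Omega$ inverse to the Poisson bivector. Give $S(\mathfrak q)$ its standard grading. Since $\mathfrak q$ has zero center, the degree $1$ part of $\mathbb C[X]$ is $\mathfrak q$. The Euler vector field $\mathrm{eu}$ satisfies $L_{\rm eu}\Omega=\Omega$.

Let $E$ be the derivation of $\mathfrak q$ equal to $0$ on $\mathfrak l$ and to the identity on $M$. It induces a Poisson vector field on $X$ commuting with $\mathrm{eu}$. On the smooth locus, the form $\theta=\iota_E\Omega$ is closed and satisfies $L_{\rm eu}\theta=\theta$. By Cartan's formula, $\theta=dh$, where $h=\theta(\mathrm{eu})$ has degree $1$. By normality $h$ extends to $X$. Hence $h\in\mathfrak q$, and $E=\pm\operatorname{ad}h$ on $\mathfrak q$.

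Consequently $E$ kills the Poisson center of $S(\mathfrak q)$, so this center lies in $S(\mathfrak l)$. If $f\in S(\mathfrak l)$ Poisson commutes with $M$, then every $d_\xi f$ annihilates $M$. Faithfulness makes $f$ constant.

It follows that $X=\mathfrak q^*$. This is a smooth variety of positive dimension whose Poisson bivector vanishes at the origin, so it is not symplectic. This contradiction completes the proof of **Theorem A**. ∎
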